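\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\sunn}{\sum_{n=0}^\infty}

\title{Localization in the mean and Schr\"odinger perturbations of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate von Neumann series of integral kernels under a smallness condition in $L^r$. The exponent in the estimate depends on the first term of the series, and not on the number of absorbing sets used for localization. We deduce two-sided bounds for singular Schr\"odinger perturbations of the Gaussian and stable transition densities, and characterize the measures for which the perturbed density is comparable with the original one.
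\end{abstract}

\section{Introduction}

Our model case is the Gaussian transition density on $\R^d$,
$$
p(s,x,t,y)=[4\pi(t-s)]^{-d/2}\exp\frac{-|y-x|^2}{4(t-s)}\quad\text{for } s<t,
$$
extended by $0$ for $s\ge t$. Given a measure $\mu$ on $\R\times\R^d$, put $p_0=p$ and
$$
p_n(s,x,t,y)=\int p(s,x,u,z)\,p_{n-1}(u,z,t,y)\,d\mu(u,z),\qquad \tilde p=\sunn p_n .
$$
If $\mu=q(u,z)\,du\,dz$, then $\tilde p$ is the heat kernel of $\Delta+q$, and Jensen's inequality gives $\tilde p\ge p\,e^{p_1/p}$ (see \cite{BHJ08}).

Bogdan, Hansen and Jakubowski \cite{BHJ} proved that $\tilde p\le(1-\eta)^{-k}p$ if the time interval can be cut into $k$ pieces, each contributing at most $\eta p$ to $p_1$, where $\eta<1$. This is an instance of their main theorem on general kernels, recalled below as Theorem~\ref{old}. Its constant is optimal, but its assumptions are uniform in the starting point. They exclude, for example, $q=c|z|^{-2}$ for every $c>0$.

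Our main result, Theorem~\ref{main}, replaces uniform smallness by {\it smallness in the mean}, that is, in $L^r$ of a {\it control measure}. For $r=\infty$ it contains Theorem~\ref{old}, with the same constant. For finite $r$ the number of pieces can be replaced by the mass of the control measure, which leads to the reverse Jensen inequality
\begin{equation}\label{RJ}
\tilde p\le p\,\exp(C p_1/p).
\end{equation}

We prove \eqref{RJ} for the heat kernels of $\Delta^{\alpha/2}$, $0<\alpha\le2$, whenever a certain $L^2$ spectral radius $\varrho(\mu)$ is less than $1$ (Theorem~\ref{heat}). This covers all time-dependent $q\ge 0$ with a form bound $\eta<1$ (Corollary~\ref{form}). The condition is the right one: $\tilde p$ is comparable with $p$ {\it if and only if} $p_1/p$ is bounded and $\varrho(\mu)<1$ (Corollary~\ref{iff}). For the Gaussian density we also find the exact order of the best constant in \eqref{RJ} as $\eta\to1$ (Theorem~\ref{opt}). It is $(1-\eta)^{-1}$ for $d=3$, has an extra logarithm for $d=4$, and is $(1-\eta)^{1-d/2}$ for $d\ge5$.

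The closest earlier result is due to Frazier, Nazarov and Verbitsky \cite{FNV}, who proved \eqref{RJ} for {\it symmetric} quasi-metric kernels of $L^2$ norm less than $1$. The form of \eqref{RJ} and the use of Ptolemy's inequality come from their paper. Transition densities are not symmetric on space-time, and the Gaussian one is not quasi-metric. The estimates in \cite{BHJ08,J,BJS} require $p_1/p$ to be locally small. Those in \cite{BS} use a different Gaussian density as the majorant, and those in \cite{BGJP} concern the Hardy potential. Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS} characterized comparability with the Gaussian density for potentials $V\le0$. They assumed smallness of the positive part, and pointed out the difficulty of characterizing potentials which take positive values; see also \cite{LS,JS}. Corollary~\ref{signed} gives such a characterization. Criteria in terms of subcriticality were known under compact support, Kato or tightness conditions on the potential \cite{GP,KKK}. Finally, cutting a Volterra kernel into pieces of small $L^r$ norm is a classical way to construct its resolvent \cite[Chapter~9]{GLS}.

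Section~\ref{sec2} fixes the notation and recalls the results of \cite{BHJ} which we need. The general estimate is proved in Section~\ref{sec3}. In Section~\ref{sec4} we apply it, first to kernels satisfying a Ptolemy inequality and then to the Gaussian density, and we discuss the optimal constant.

\section{Kernels and absorbing sets}\label{sec2}

Let $(E,\E)$ be a measurable space and $\E^+$ the class of measurable functions $g\colon E\to[0,\infty]$. We identify a kernel $K$ on $E$ with the operator $Kg(x)=\int g(y)K(x,dy)$ on $\E^+$. A set $A\in\E$ is {\it $K$-absorbing} if $K(x,A^c)=0$ for $x\in A$. In that case $1_AL^n=1_AL^n1_A$ for every kernel $L\le K$ and $n\ge0$.

We fix $K$-absorbing sets $A_1\subset\dots\subset A_k$, and call $S_j=A_j\setminus A_{j-1}$ the {\it slices}, where $A_0=\emptyset$. Here is the theorem to be improved.

\begin{theorem}[{\cite[Theorem 3.2]{BHJ}}]\label{old}
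Let $0\le\eta<1$, $\beta\ge0$ and $f\in\E^+$. Suppose that for each $j$ we have $K(1_{S_j}f)\le\eta f$ on $S_j$ and $K(1_{S_j}f)\le\beta f$ on $A_k$. Then
$$
\sunn K^nf\le\frac1{1-\eta}\Big(1+\frac\beta{1-\eta}\Big)^{j-1}f\quad\text{on }S_j .
$$
\end{theorem}

\begin{lemma}\label{facts}
{\rm(a)} If $A$ is $K$-absorbing, $c\ge1$ and $\sum_nK^nf\le cf$ on $A$, then $K^nf\le c(1-1/c)^nf$ on $A$ for all $n$.

{\rm(b)} Let $L,L'$ be kernels acting on an $L^2$ space, with $\|\sum_nL^n\|\le c$ and $\|L'\|\le\delta<1/c$. Then $\|\sum_n(L+L')^n\|\le c/(1-c\delta)$.
\end{lemma}
\begin{proof}
Part (a) is \cite[Proposition 2.7]{BHJ}. For (b), put $R=\sum_nL^n$ and note that $\sum_n(L+L')^n=\sum_n(RL')^nR$.
\end{proof}

\begin{example}\label{fwd}
Let $\tau\colon E\to\R$ be measurable; we think of it as time. We call a measurable $p\colon E\times E\to[0,\infty)$ a {\it forward density} if the relation
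$$a\prec b\iff p(a,b)>0$$
is transitive and implies $\tau(a)<\tau(b)$. For a $\sigma$-finite measure $\mu$ on $E$ we let
$$
Tg(a)=\int p(a,\zeta)g(\zeta)\,\mu(d\zeta),\qquad p_n(\cdot,b)=T^np(\cdot,b),\qquad\tilde p=\sunn p_n .
$$
By transitivity $\tilde p(a,b)=0$ unless $a\prec b$, so we only consider such pairs. Fix $a\prec b$. On $D=\{\zeta:a\prec\zeta\prec b\}$ define
\begin{equation}\label{mM}
m(d\zeta)=\frac{p(a,\zeta)p(\zeta,b)}{p(a,b)}\,\mu(d\zeta),\qquad
M(\zeta,\zeta')=\frac{p(\zeta,\zeta')\,p(a,b)}{p(\zeta,b)\,p(a,\zeta')},
\end{equation}
and $K(\zeta,d\zeta')=M(\zeta,\zeta')\,m(d\zeta')$. Then $Kg=T(1_D\,p(\cdot,b)g)/p(\cdot,b)$, and so
\begin{equation}\label{cond}
\frac{p_1(a,b)}{p(a,b)}=m(D),\qquad \frac{\tilde p(a,b)}{p(a,b)}=1+\int_D\sunn K^n1\,dm .
\end{equation}
The sets $\{\tau>t\}$ and $\{\tau\ge t\}$ are $K$-absorbing. Let $F=p(a,\cdot)/p(\cdot,b)$. Multiplication by $p(\cdot,b)$ shows that for every weight $w>0$,
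\begin{equation}\label{unit}
K\text{ on }L^2(w\,m)\ \text{ is unitarily equivalent to }\ 1_DT1_D\text{ on }L^2(D,wF\mu).
\end{equation}
\end{example}

\section{Localization in the mean}\label{sec3}

We may assume that $E=A_k$. We fix a control function $f$ with $0<f<\infty$, a finite control measure $m$, and $1\le r\le\infty$. Let $m_j=m(S_j)$. For $g\in\E^+$ and $r<\infty$ we put
$$
[g]_j=\Big(\frac1{m_j}\int_{S_j}(g/f)^r\,dm\Big)^{1/r},\qquad \|g\|=\Big(\int (g/f)^r\,dm\Big)^{1/r},
$$
with $[g]_j=0$ if $m_j=0$. For $r=\infty$ we put $[g]_j=\sup_{S_j}g/f$ and $\|g\|=\sup g/f$. The contribution of the earlier slices is measured by
$$
\Pi g=f\sum_{i<j}m_i[g]_i\quad\text{on }S_j .
$$
Given $c\ge1$ and $\beta\ge0$, we write $\Gamma_0=1$ and
$$
\Gamma_j=\big(1+c\beta\, m(A_j)/j\big)^j\le e^{c\beta m(A_j)},\qquad j=1,\dots,k.
$$
We begin with a Gronwall lemma whose assumption holds only in norm.

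\begin{lemma}\label{gron}
Let $\|g\|<\infty$ and $\|1_{A_j}g\|\le c\,\|1_{A_j}(f+\beta\Pi g)\|$ for $j=1,\dots,k$. Then $G_j:=1+\beta\sum_{i\le j}m_i[g]_i\le\Gamma_j$ for $j=0,\dots,k$.
\end{lemma}
\begin{proof}
The sequence $G_j$ is nondecreasing, and $f+\beta\Pi g=G_{j-1}f$ on $S_j$. We claim that
\begin{equation}\label{abel}
\sum_{i\le j}m_i[g]_i/G_{i-1}\le c\,m(A_j).
\end{equation}
If $r=\infty$, then $[g]_i\le cG_{i-1}$, and \eqref{abel} follows. If $r<\infty$, the assumption says that all partial sums of $m_i([g]_i^r-c^rG_{i-1}^r)$ are nonpositive. The numbers $G_{i-1}^{-r}$ are positive and nonincreasing, so summation by parts gives $\sum_{i\le j}m_i([g]_i/G_{i-1})^r\le c^rm(A_j)$. H\"older's inequality yields \eqref{abel}. Finally, $G_j=\prod_{i\le j}(1+\beta m_i[g]_i/G_{i-1})$, and we compare the geometric and arithmetic means.
\end{proof}

\begin{theorem}\label{main}
Suppose that there is a kernel $L\le K$ such that for all $g\in\E^+$ with $\|g\|<\infty$,
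\begin{equation}\label{small}
\Big\|\sunn L^ng\Big\|\le c\,\|g\|
\end{equation}
and
\begin{equation}\label{bdd}
Kg\le Lg+\beta\,\Pi g .
\end{equation}
Then $h=\sum_nK^nf$ satisfies, for $j=1,\dots,k$,
\begin{equation}\label{est1}
\|1_{A_j}h\|\le c\,\Gamma_{j-1}\|1_{A_j}f\|
\end{equation}
and
\begin{equation}\label{est2}
1+\beta\int_{A_j}\frac hf\,dm\le\Gamma_j\le e^{c\beta m(A_j)} .
\end{equation}
\end{theorem}
\begin{proof}
Let $R=\sum_nL^n$, $g_n=\sum_{i\le n}K^if$ and $u_n=f+\beta\Pi g_n$. We show by induction that $\|g_n\|<\infty$ and $g_n\le Ru_n$. This is clear for $n=0$. If it holds for $n$, then by \eqref{bdd},
$$
g_{n+1}=f+Kg_n\le u_n+Lg_n\le u_n+LRu_n=Ru_n\le Ru_{n+1},
$$
and $\|g_{n+1}\|\le c\|u_n\|<\infty$ by \eqref{small}.

Since $1_{A_j}R=1_{A_j}R1_{A_j}$, we obtain $\|1_{A_j}g_n\|\le c\|1_{A_j}u_n\|$. Thus Lemma~\ref{gron} applies to $g_n$. It gives $u_n\le\Gamma_{j-1}f$ on $A_j$, which proves \eqref{est1} for $g_n$. It also gives \eqref{est2} for $g_n$, because $\int_{S_i}g_n/f\,dm\le m_i[g_n]_i$. We let $n\to\infty$.
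\end{proof}

\begin{remark}
To recover Theorem~\ref{old}, take $r=\infty$, $m_j=1$, $c=1/(1-\eta)$ and $L=\sum_j1_{S_j}K1_{S_j}$. Its two assumptions give \eqref{small} and \eqref{bdd}, and \eqref{est1} is its conclusion. Empty slices may be dropped. So may the points where $f$ is $0$ or $\infty$: since $Kf\le k\beta f$, they contribute nothing to $K^nf$ on $\{f<\infty\}$.

The constants are optimal for every $r$. Indeed, let the slices be single points of equal mass, $f=1$, $L=(1-1/c)I$ and $K=L+\beta\Pi$. Then the first inequality in \eqref{est2} is an equality.
\end{remark}

\begin{remark}
For $r<\infty$ the theorem still gives pointwise bounds. Let $Kf(x)<\infty$ and choose $m(dy)=f(y)K(x,dy)/f(x)$. If \eqref{small} and \eqref{bdd} hold with $\beta\ge1$, then by \eqref{est2},
$$
\sunn K^nf(x)\le f(x)\exp\big(c\beta\,Kf(x)/f(x)\big).
$$
Here $Kf/f$ may be unbounded, and the number of slices has disappeared.
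\end{remark}

For forward densities we can therefore let the slices shrink.

\begin{corollary}\label{level}
In the setting of Example~\ref{fwd}, let $\beta\ge1$ and let $L$ be the kernel with density $M1_{\{M>\beta\}}$ with respect to $m$. If $\|\sum_nL^n\|\le c$ on $L^2(m)$, then
$$
\tilde p(a,b)\le p(a,b)\exp\big(c\beta\,p_1(a,b)/p(a,b)\big).
$$
\end{corollary}
\begin{proof}
We may assume that $m(D)<\infty$. Let $0<\delta<1/(c\beta)$. Split $\R$ into intervals $I_1,\dots,I_k$, numbered from right to left, so that each $I_j$ is a single point or satisfies $m(\tau\in I_j)\le\delta$. Take $S_j=D\cap\{\tau\in I_j\}$, $f=1$ and $r=2$.

Let $L'=\sum_j1_{S_j}(K-L)1_{S_j}$. Its density is at most $\beta$, and it vanishes on $S_j\times S_j$ if $I_j$ is a point. Hence $\|L'\|\le\beta\delta$. By Lemma~\ref{facts}(b), $L+L'$ satisfies \eqref{small} with the constant $c/(1-c\beta\delta)$. On $S_j$ we have
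$$(K-L-L')g\le\beta\sum_{i<j}\int_{S_i}g\,dm\le\beta\,\Pi g,$$
which is \eqref{bdd}. We apply \eqref{est2} and \eqref{cond}, and let $\delta\to0$.
\end{proof}

\section{Examples and Applications}\label{sec4}

We keep the notation of Example~\ref{fwd}. We say that $p$ satisfies the {\it directed Ptolemy inequality} with constant $\kappa\ge1$ if
\begin{equation}\label{P}
p(a,\zeta)p(\zeta',b)\wedge p(a,b)p(\zeta,\zeta')\le\kappa\,p(a,\zeta')p(\zeta,b)\quad\text{for all }a\prec\zeta\prec\zeta'\prec b .
\end{equation}
For other quadruples the left-hand side vanishes.

\begin{theorem}\label{ptol}
Assume \eqref{P}. If $T$ is bounded on $L^2(\mu)$ and has spectral radius less than $1$, then \eqref{RJ} holds. The constant $C$ depends only on $\kappa$ and on upper bounds for the norms $\|T^n\|$.
\end{theorem}
\begin{proof}
Fix $a\prec b$. On $D\cup\{a\}$ let
$$\hat p(\zeta,\zeta')=\frac{p(\zeta,\zeta')\,p(a,b)}{p(\zeta,b)\,p(\zeta',b)}.$$
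Then $F=\hat p(a,\cdot)$ and $M(\zeta,\zeta')=\hat p(\zeta,\zeta')/F(\zeta')$. By \eqref{P}, with $\zeta_0$ in place of $a$,
\begin{equation}\label{3G}
\hat p(\zeta_0,\zeta_1)\wedge\hat p(\zeta_1,\zeta_2)\le\kappa\,\hat p(\zeta_0,\zeta_2).
\end{equation}
Repeated bisection shows that if $\hat p\ge\lambda$ on each step of a chain of at most $2^l$ steps, then $\hat p\ge\kappa^{-l}\lambda$ between its ends.

Let $l\ge1$, $N=2^l-1$ and $\beta=\kappa^N$. Consider $\zeta_0,\dots,\zeta_n\in D$ with $M(\zeta_{i-1},\zeta_i)>\beta$ for all $i$, and suppose first that $n\le N$. By \eqref{3G} applied to $a,\zeta_{i-1},\zeta_i$, we have $F(\zeta_{i-1})\le\kappa F(\zeta_i)$. Therefore $\hat p(\zeta_{i-1},\zeta_i)>\beta F(\zeta_i)\ge F(\zeta_0)$. The chain $a,\zeta_0,\dots,\zeta_n$ has at most $2^l$ steps, so $F(\zeta_0)\le\kappa^lF(\zeta_n)$. For arbitrary $n$ it follows that
$$F(\zeta_0)\le\kappa^{l\lceil n/N\rceil}F(\zeta_n).$$
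For $L$ as in Corollary~\ref{level}, this and \eqref{unit} with $w=1/F$ give
$$
\|L^n\|_{L^2(m)}=\|F^{1/2}L^nF^{-1/2}\|_{L^2(m/F)}\le\kappa^{l\lceil n/N\rceil/2}\,\|T^n\| .
$$
Since $l/N\to0$, the right-hand side is summable in $n$ for large $l$. We apply Corollary~\ref{level}.
\end{proof}

\begin{example}\label{stable}
A symmetric quasi-metric $\rho$ satisfies
\begin{equation}\label{Pq}
\rho(a,\zeta')\rho(\zeta,b)\le \text{const}\cdot\big[\rho(a,\zeta)\rho(\zeta',b)\vee\rho(a,b)\rho(\zeta,\zeta')\big].
\end{equation}
As in \cite{FNV}, this follows by applying the triangle inequality twice along the shortest side of the quadrilateral $a\zeta\zeta'b$.

For $0<\alpha<2$, the heat kernel of $\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$ on $\R^d$ is comparable with $(t-s)_+\,\rho^{-d-\alpha}$, where $\rho=|t-s|^{1/\alpha}+|y-x|$ (see \cite{BG}). For $s<u<u'<t$,
$$
(u-s)(t-u')+(t-s)(u'-u)=(u'-s)(t-u).
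$$
Together with \eqref{Pq}, this yields \eqref{P}.

The potential kernel of two $1/2$-stable subordinators equals
$$(4\pi)^{-1/2}(t-s+y-x)^{-3/2}\quad\text{for } s<t,\ x<y,$$
and vanishes otherwise. It satisfies \eqref{P} by \eqref{Pq} for the $\ell^1$ metric. In \cite[Example~4.1]{BHJ} it is perturbed by $q\le c(u+z)^{-\nu}1_{\{u,z>0\}}$ with $0<\nu<1/2$. We can treat the endpoint $\nu=1/2$. Schur's test with the function $(u+z)^{-1/4}$, and integration along the lines $u+z=\text{const}$, give $\|T\|\le c(4\pi)^{-1/2}B(1/4,1/2)$. Thus \eqref{RJ} holds if $c<\sqrt{4\pi}/B(1/4,1/2)$.
\end{example}

\begin{remark}
In contrast to the symmetric case \cite{FNV}, the 3G inequality for $p$ cannot replace \eqref{P}. On $\{1,2,3,4\}$ let $p(1,4)=1$, $p(1,2)=p(3,4)=N^2$, $p(1,3)=p(2,3)=p(2,4)=1/N$, and $p=0$ otherwise, where $N\ge1$. Let $\mu$ put mass $1/N$ at each of the points $2$ and $3$. Then $p(a,\zeta)\wedge p(\zeta,b)\le p(a,b)$, $\|T\|=N^{-2}$ and $p_1(1,4)=2$, but $p_2(1,4)=N$.
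\end{remark}

From now on $E=\R\times\R^d$, $p$ is the heat kernel of $\Delta^{\alpha/2}$ with $0<\alpha\le2$, and we write $a=(s,x)$, $\zeta=(u,z)$, $b=(t,y)$. Let
$$e_v(u,z)=e^{v\cdot z-|v|^2u},\qquad T_v=e_v^{-1}Te_v .$$
Here $v$ ranges over $\R^d$ if $\alpha=2$, and $v=0$ if $\alpha<2$. For $\alpha=2$, the kernel of $T_v$ is the transition density of Brownian motion with drift $2v$. Such exponential weights are standard in Gaussian estimates, see \cite{LS,BDS}. We put
$$
t_n=\sup_v\|T_v^n\|_{L^2(\mu)},\qquad \varrho(\mu)=\lim_{n\to\infty}t_n^{1/n},
$$
with $\varrho(\mu)=\infty$ if $t_1=\infty$. The limit exists by submultiplicativity.

For $\alpha=2$ we will use the following coordinates on $D=(s,t)\times\R^d$:
$$
\bar z=\frac{(t-u)x+(u-s)y}{t-s},\quad \sigma^2=\frac{2(u-s)(t-u)}{t-s},\quad
\theta=\frac12\log\frac{u-s}{t-u},\quad \xi=\frac{z-\bar z}\sigma .
$$
Note that $d\theta=du/\sigma^2$. Let $\gamma$ denote the standard Gaussian measure on $\R^d$, and also its density. A comparison of covariances shows that the Brownian bridge from $a$ to $b$ is $X_u=\bar z+\sigma Z_\theta$. Here $Z$ is the stationary Ornstein--Uhlenbeck process, with generator $\Delta-\xi\cdot\nabla$ and invariant law $\gamma$. The function $M$ in \eqref{mM} is the density of $(X_u,X_{u'})$ with respect to the product of the marginals. So, for $\ell=\theta'-\theta>0$ and $R=|\xi|^2+|\xi'|^2$,
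\begin{equation}\label{meh}
m=\gamma(\xi)\,\sigma^{-d}\mu,\qquad
M=(1-e^{-2\ell})^{-d/2}\exp\frac{2\xi\cdot\xi'-e^{-\ell}R}{4\sinh\ell}.
\end{equation}

\begin{theorem}\label{heat}
Let $0<\alpha\le2$ and let $\mu$ be a $\sigma$-finite measure with $\varrho(\mu)<1$. Then \eqref{RJ} holds, with $C$ depending only on $d$, $\alpha$ and upper bounds for the $t_n$.
\end{theorem}
\begin{proof}
The case $\alpha<2$ follows from Theorem~\ref{ptol} and Example~\ref{stable}. Let $\alpha=2$, fix $a\prec b$, and restrict $\mu$ to $D$.

{\it Step 1.} We show that the kernel $K'$ with density $e^{-3d\ell/4}M$ satisfies
\begin{equation}\label{K'}
\|(K')^n\|_{L^2(m)}\le t_n .
\end{equation}
For each $v$, the norm of $T^n$ on $L^2(e_v^{-2}\mu)$ is at most $t_n$. Integrating the squared inequality over $v$, we get the same bound on $L^2(w_1\mu)$, where
$$
w_1(\zeta)=\int\frac{e_v(b)^2}{e_v(\zeta)^2}\,dv=\text{const}\cdot(t-u)^{-3d/2}\,p(\zeta,b)^{-2}.
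$$
The same argument for the adjoint, followed by duality, gives the bound on $L^2(w_2\mu)$, where
$$
\frac1{w_2(\zeta)}=\int\frac{e_v(\zeta)^2}{e_v(a)^2}\,dv=\text{const}\cdot(u-s)^{-3d/2}\,p(a,\zeta)^{-2}.
$$
By the Cauchy--Schwarz inequality, the norm of the geometric mean of two nonnegative kernels is at most the geometric mean of their norms. Hence the bound also holds for the weight $\sqrt{w_1w_2}=\text{const}\cdot e^{3d\theta/2}F$. By \eqref{unit}, this is \eqref{K'}.

Since $\varrho(\mu)<1$, we can fix $\delta>0$ such that $c=\sum_ne^{3d\delta n/4}t_n<\infty$. The constants $c_1,c_2,\dots$ below are positive and depend only on $d$ and $\delta$.

{\it Step 2.} Let $K''$ have the density $M1_{\{M>\beta,\ \ell\ge\delta\}}$. We show that $\|K''\|_{L^2(m)}\le1/(2c)$ for large $\beta$. Put $\nu=\sigma^{-d}\mu$ and $N_\ell(\xi,\xi')=\sqrt{\gamma(\xi)\gamma(\xi')}\,M$. Replacing $M$ by $N_\ell$ and $m$ by $\nu$ does not change operator norms.

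As $|2\xi\cdot\xi'|\le R$, \eqref{meh} gives, for $\ell\ge\delta$,
$$
\exp\frac{-R}{2(e^\delta-1)}\le M\le c_1\exp\frac R{2(e^\ell+1)},\qquad N_\ell\le c_1e^{-2c_2R},
$$
where $c_1\ge1$. Let $\beta=c_1e^\Lambda$ with $\Lambda>0$. Then $M>\beta$ forces $R\ge\Lambda e^\ell$, so
\begin{equation}\label{tail}
N_\ell\,1_{\{M>\beta,\ \ell\ge\delta\}}\le c_1\exp(-c_2\Lambda e^\ell)\;e^{-c_2R}\,1_{\{\ell\ge\delta\}} .
\end{equation}

To bound the last kernel we vary $x$ and $y$. This leaves $\nu$ and $\theta$ unchanged, and replaces $\xi$ by $\xi-H(\theta)$, where $H$ is an arbitrary $\R^d$-valued combination of $e^{-\theta}$ and $e^\theta$. By Step~1, each of the kernels
\begin{equation}\label{shift}
e^{-3d\ell/4}N_\ell\big(\xi-H(\theta),\,\xi'-H(\theta')\big)1_{\{\ell>0\}}
\end{equation}
has norm at most $t_1$ on $L^2(\nu)$.

For integers $i\le j$ consider the block $\theta\in[i,i+1)$, $\theta'\in[j,j+1)$, with $\ell\ge\delta$. Take $H(\theta)=e^{i-\theta}h_1+e^{\theta-j}h_2$ with $h=(h_1,h_2)\in\R^{2d}$. The $2\times2$ matrix of the map $h\mapsto(H(\theta),H(\theta'))$ has entries in $(0,e]$ and determinant
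$$e^{i-j+\ell}(1-e^{-2\ell})\ge e^{-1}(1-e^{-2\delta}).$$
So the map and its inverse are uniformly bounded. Also, $N_\ell\ge c_3$ on the unit ball of $\R^{2d}$. We average \eqref{shift} over $h$ with the probability density proportional to $e^{-|h|}$. On the block, the average is at least
$$c_4\,e^{-3d\ell/4}e^{-c_5\sqrt R}\ge c_6\,e^{-3d\ell/4}e^{-c_2R},$$
and its norm is at most $t_1$. By \eqref{tail}, the block $(i,j)$ of $K''$ has norm at most $c_7t_1\ve_{j-i}$, where
$$
\ve_n=\sup\big\{\exp(3d\ell/4-c_2\Lambda e^\ell):\ \ell\ge(n-1)_+\big\}.
$$
Therefore $\|K''\|\le c_7t_1\sum_{n\ge0}\ve_n$, which tends to $0$ as $\Lambda\to\infty$.

{\it Step 3.} The kernel $L$ of Corollary~\ref{level} satisfies $L\le e^{3d\delta/4}K'+K''$. By Lemma~\ref{facts}(b), $\|\sum_nL^n\|\le2c$. Thus \eqref{RJ} holds with $C=2c\beta$.
\end{proof}

\begin{corollary}\label{iff}
Let $0<\alpha\le2$ and let $\mu$ be $\sigma$-finite. Then $\tilde p\le cp$ for some constant $c$ if and only if $p_1/p$ is bounded and $\varrho(\mu)<1$.
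\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{heat}. If $\tilde p\le cp$, then $p_n\le c(1-1/c)^np$ by Lemma~\ref{facts}(a). Multiply the inequality $p_1\le cp$ by $e_v(b)/e_v(a)$, integrate over $y$, and let $t\to\infty$. This gives $T_v1\le c$. Integrating over $x$ instead gives $T_v^*1\le c$. By Schur's test, $t_1\le c$. The kernel of $T_v^{n+1}$ is $p_n(a,b)e_v(b)/e_v(a)$, so $t_{n+1}\le c^2(1-1/c)^n$.
\end{proof}

Let $\mu=q\,du\,dz$ with a finite Borel function $q\ge0$. Let $X$ be the bridge from $a$ to $b$, and $A^q=\int_s^tq(u,X_u)\,du$. The Markov property gives $p_n=p\,\mathbb E(A^q)^n/n!$, and so $\tilde p=p\,\mathbb Ee^{A^q}$.

\begin{corollary}\label{form}
Let $0<\alpha\le2$ and $\eta<1$. Suppose that
$$
\int q(u,z)\phi(z)^2\,dz\le\eta\,\|(-\Delta)^{\alpha/4}\phi\|_2^2,\qquad u\in\R,\ \phi\in H^{\alpha/2}(\R^d).
$$
Then there is $C=C(d,\alpha,\eta)$ such that
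$$
p\,e^{p_1/p}\le\tilde p\le p\,e^{Cp_1/p}.
$$
\end{corollary}
\begin{proof}
The lower bound is Jensen's inequality. For the upper bound it suffices to show that $t_1\le\eta$. Let $g_1,g_2\ge0$ be in $L^2(\mu)$, with $qg_i$ bounded and of bounded support. Let $\psi_i(u,\cdot)$ be the unitary Fourier transform of $qg_i(u,\cdot)$. By duality, the assumption gives $\iint|\xi|^{-\alpha}|\psi_i|^2\,d\xi\,du\le\eta\|g_i\|^2_{L^2(\mu)}$. Plancherel's theorem in space and Young's inequality in time yield
\begin{align*}
\int g_1T_vg_2\,d\mu&\le\int\!\!\iint_{u<u'}e^{-(u'-u)|\xi|^\alpha}|\psi_1(u,\xi)|\,|\psi_2(u',\xi)|\,du\,du'\,d\xi\\
&\le\int|\xi|^{-\alpha}\|\psi_1(\cdot,\xi)\|_2\|\psi_2(\cdot,\xi)\|_2\,d\xi\le\eta\|g_1\|_{L^2(\mu)}\|g_2\|_{L^2(\mu)}.
\end{align*}
Monotone convergence completes the proof.
\end{proof}

In the rest of the paper $\alpha=2$. The constant $c=1/(1-\eta)$ in Theorem~\ref{main} suggests that the best $C$ in Corollary~\ref{form} might be of order $1/(1-\eta)$. We will see that this is true for $d=3$ and false for $d\ge4$. For $0<\ve\le1$ let
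$$
\omega(\ve)=\begin{cases}1,&d\le3,\\ \log(e/\ve),&d=4,\\ \ve^{2-d/2},&d\ge5.\end{cases}
$$
The same three regimes occur for coupling constant thresholds \cite{KS}.

We now also allow a negative part of the potential. For Borel functions $Q,W\ge0$ on $\R^d$, consider the form bound
\begin{equation}\label{F}
\int Q\phi^2\,dz\le\eta\int\big(|\nabla\phi|^2+W\phi^2\big)\,dz,\qquad\phi\in H^1(\R^d).
\end{equation}
For bounded $Q$ we put $\bar Q=\int Q\,d\gamma$, $\D(\phi)=\int(|\nabla\phi|^2+W\phi^2)\,d\gamma$, and
$$
\lambda(Q-W)=\sup\Big\{\int Q\phi^2d\gamma-\D(\phi):\ \phi\in H^1(\gamma),\ \int\phi^2d\gamma=1\Big\}.
$$
We will use the compactness of the embedding $H^1(\gamma)\subset L^2(\gamma)$, and the identity
\begin{equation}\label{gs}
\int|\nabla(\phi\sqrt\gamma)|^2\,d\xi=\int|\nabla\phi|^2d\gamma+\int\Big(\frac d2-\frac{|\xi|^2}4\Big)\phi^2d\gamma,\qquad\phi\in H^1(\gamma).
\end{equation}

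\begin{lemma}\label{eig}
If $Q$ is bounded and \eqref{F} holds with $\eta=1-\ve\in(0,1)$, then $\lambda(Q-W)\le c_d\,\ve^{-1}\omega(\ve)\,\bar Q$.
\end{lemma}
\begin{proof}
We may assume that $\eta\ge1/2$ and $\lambda:=\lambda(Q-W)>0$. Constants in this proof depend only on $d$. Let $B=\{|\xi|^2<2d+4\}$. By \eqref{F} and \eqref{gs},
\begin{equation}\label{Fg}
\int Q\psi^2d\gamma+\eta\int\psi^2d\gamma\le\eta\,\D(\psi)+\eta\Big(\frac d2+1\Big)\int_B\psi^2d\gamma
\end{equation}
for $\psi\in H^1(\gamma)$. In particular $\lambda\le d/2$. So it suffices to treat the case $\omega(\ve)\bar Q/\ve\le c_0$, where $c_0>0$ is small.

By compactness there is a maximizer $\phi\ge0$. Put
$$\psi=(\phi-2)_+,\qquad I=\int Q\psi^2d\gamma,\qquad J=\int Q\phi\,d\gamma\le2\bar Q+\sqrt{\bar QI}.$$
We test the Euler--Lagrange equation for $\phi$ with $\psi$, with $\psi\wedge t$ for $t>0$, and with $\phi\wedge2=\phi-\psi$. This gives, respectively,
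\begin{equation}\label{tests}
\D(\psi)\le I+2J,\qquad\int|\nabla(\psi\wedge t)|^2d\gamma\le tJ,\qquad\lambda\big(1-\|\psi\|_{L^2(\gamma)}\big)\le2J .
\end{equation}

Let $n=d\vee3$. Since $\gamma(\psi>0)\le1/4$, the Gaussian Poincar\'e inequality and Sobolev's inequality on $B$ give $c_1\ge1$ such that
$$\|\chi\|^2_{L^{2n/(n-2)}(B,\gamma)}\le c_1\int|\nabla\chi|^2d\gamma\quad\text{for }\chi=\psi\text{ and }\chi=\psi\wedge t.$$
Hence $\gamma(B\cap\{\psi>t\})\le(c_1J/t)^{n/(n-2)}$. Let $\kappa=\ve/((d+2)c_1)$ and $t_*=c_1J\kappa^{1-n/2}$, so that $\gamma(B\cap\{\psi>t_*\})\le\kappa^{n/2}$. We use H\"older's inequality on $\{\psi>t_*\}$ and the distribution function on $\{\psi\le t_*\}$:
$$
\int_B\psi^2d\gamma\le c_1\kappa\,\D(\psi)+\int_0^{t_*}2t\,\big[1\wedge(c_1J/t)^{n/(n-2)}\big]dt
\le\frac{\ve\,\D(\psi)}{d+2}+c_2\,\omega(\ve)J^2 .
$$
We insert this into \eqref{Fg}. As $\eta(1+\ve/2)\le1-\ve/2$, the first bound in \eqref{tests} yields
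$$
\frac\ve2I+\frac12\int\psi^2d\gamma\le2J+c_3\,\omega(\ve)J^2 .
$$

Take $c_0=\min\{1/(8c_3),1/104\}$. From $J^2\le8\bar Q^2+2\bar QI$ we get $c_3\omega(\ve)J^2\le\bar Q+\ve I/4$. Also, $2J\le4\bar Q+8\bar Q/\ve+\ve I/8$. Therefore
$$\frac\ve8I+\frac12\int\psi^2d\gamma\le\frac{13\bar Q}\ve .$$
It follows that $\|\psi\|_{L^2(\gamma)}\le1/2$ and $J\le13\bar Q/\ve$. By the last bound in \eqref{tests}, $\lambda\le52\bar Q/\ve$.
\end{proof}

For Borel $q,W\ge0$ on space-time we let $p^{q-W}=p\,\mathbb E\big[e^{-A^W}e^{A^q}\big]$. As before, $p_1=p\,\mathbb EA^q$.

\begin{theorem}\label{opt}
Let $\eta=1-\ve\in(0,1)$, and suppose that $q(u,\cdot)$ and $W(u,\cdot)$ satisfy \eqref{F} for every $u$. Then
\begin{equation}\label{sharp}
p^{q-W}\le p\,\exp(Cp_1/p)\qquad\text{with }\ C=c_d\,\omega(\ve)/\ve .
\end{equation}
If $d\ge3$, there is $c_d'>0$ such that every $C$ for which this inequality holds for all such $q$, with $W=0$, satisfies $C\ge c_d'\,\omega(\ve)/\ve$.
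\end{theorem}
\begin{proof}
Fix $a\prec b$. Put $Q_\theta(\xi)=\sigma^2q(u,\bar z+\sigma\xi)$, and define $W_\theta$ in the same way. By scaling, $Q_\theta$ and $W_\theta$ satisfy \eqref{F}. Moreover, $A^q=\int Q_\theta(Z_\theta)\,d\theta$ and $p_1/p=\iint Q_\theta\,d\gamma\,d\theta$.

We use the standard $L^2$ bound for Feynman--Kac expectations (cf.\ \cite[Appendix~1]{KL}). Let $U_\theta(\xi)$ be bounded and Borel, and
$$g_\theta(\xi)=\mathbb E\Big[\exp\int_\theta^NU_{\theta'}(Z_{\theta'})\,d\theta'\ \Big|\ Z_\theta=\xi\Big].$$
Then $-\partial_\theta g=(\Delta-\xi\cdot\nabla+U_\theta)g$ in $L^2(\gamma)$ and $g_N=1$. Hence $-\partial_\theta\|g_\theta\|^2\le2\lambda(U_\theta)\|g_\theta\|^2$ almost everywhere, and
$$
\mathbb E\exp\int_{-N}^NU_\theta(Z_\theta)\,d\theta\le\|g_{-N}\|\le\exp\int_{-N}^N\lambda(U_\theta)_+\,d\theta .
$$
Take $U_\theta=Q_\theta\wedge N-W_\theta\wedge j$. As $j\to\infty$, $\lambda(U_\theta)_+$ decreases to $\lambda(Q_\theta\wedge N-W_\theta)_+$, by the compact embedding and Fatou's lemma applied to maximizers. We apply Lemma~\ref{eig} and let $N\to\infty$. This proves \eqref{sharp}.

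We turn to optimality. Let $Q$ be bounded and satisfy \eqref{F} with $W=0$. Choose $q$ so that $Q_\theta=Q$ for $0<\theta<N$ and $q=0$ at all other times. Then $p_1/p=N\bar Q$ at $(a,b)$. By the spectral theorem, $\tilde p/p\ge e^{N\lambda(Q)}(\int\phi\,d\gamma)^2$, where $\phi\ge0$ is the maximizer. Letting $N\to\infty$, we see that
\begin{equation}\label{low}
C\ge\lambda(Q)/\bar Q .
\end{equation}

Let $B_1$ be the unit ball, $w$ the Newtonian potential of $1_{B_1}$, and $Q_0=1_{B_1}/w$. Since $w>0$ and $-\Delta w=Q_0w$, the function $Q_0$ satisfies \eqref{F} with $W=0$ and constant $1$. Also,
$$\mathcal A:=\int|\nabla w|^2=\int Q_0w^2,\qquad\int Q_0w=|B_1|.$$
For small $\rho>0$ we take $Q=\eta\rho^{-2}Q_0(\cdot/\rho)$. Then $\bar Q\sim\eta\gamma(0)\rho^{d-2}\int Q_0$ as $\rho\to0$.

First we use the trial function $\phi=1+\varkappa\,w(\cdot/\rho)$, where $\varkappa=\eta|B_1|/(\ve\mathcal A)$. Its norm in $L^2(\gamma)$ tends to $1$ as $\rho\to0$, and \eqref{low} gives
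$$
C\ge\frac{\eta\int Q_0+2\eta\varkappa|B_1|-\ve\varkappa^2\mathcal A}{\eta\int Q_0}=1+\frac{\eta|B_1|^2}{\ve\mathcal A\int Q_0}\ge\frac{c}{\ve}.
$$
This settles $d=3$, and also every $d\ge4$ when $\ve$ is bounded away from $0$.

Now let $d\ge4$ and let $\ve$ be small. On the unit sphere $w(\cdot/\rho)$ has a constant value $w_\rho=c\rho^{d-2}$. The function $\Phi=(w(\cdot/\rho)-w_\rho)_+$ vanishes outside $B_1$, and
$$\int|\nabla\Phi|^2\le\mathcal A\rho^{d-2},\qquad\int Q\Phi^2\ge\eta\rho^{d-2}\big(\mathcal A-2|B_1|w_\rho\big).$$
Using the trial function $\Phi/\sqrt\gamma$ and \eqref{gs}, we obtain
$$
\lambda(Q)\ge\frac74-\frac{\ve\mathcal A\rho^{d-2}+c\rho^{2d-4}}{\int\Phi^2}.
$$
Here $\int\Phi^2\ge c'\rho^d$ if $d\ge5$, and $\int\Phi^2\ge c'\rho^4\log(1/\rho)$ if $d=4$. Accordingly, we take $\rho^2=\Lambda\ve$ or $\rho^2=\Lambda\ve/\log(1/\ve)$, with a large constant $\Lambda$ depending only on $d$. For small $\ve$ we get $\lambda(Q)\ge1$ and $\bar Q\le c''\ve/\omega(\ve)$. An application of \eqref{low} ends the proof.
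\end{proof}

We close with the time-independent problem of \cite{BDS}. For $U\ge0$ on $\R^d$ let $S(U)=\sup_{a\prec b}\mathbb EA^U$, the supremum of $p_1/p$ for $q=U$.

\begin{corollary}\label{signed}
Let $V=V_+-V_-$ be a real Borel function on $\R^d$ with $S(V_-)<\infty$; for instance, let $V\ge0$. Then $p^V$ is comparable with $p$, uniformly in space and time, if and only if $S(V_+)<\infty$ and \eqref{F} holds for $Q=V_+$, $W=V_-$ and some $\eta<1$.
\end{corollary}
\begin{proof}
Let $p'=p^{-V_-}$. By Jensen's inequality, $e^{-S(V_-)}p\le p'\le p$. Since $p^V\ge p'$, sufficiency follows from Theorem~\ref{opt}.

Conversely, $p^V$ is the sum of the perturbation series $\sum_np_n'$ of $p'$ by $V_+$. If $p^V\le cp'$, then $p'_n\le c(1-1/c)^np'$ by Lemma~\ref{facts}(a). The case $n=1$ gives $S(V_+)<\infty$. Furthermore, there are $\varkappa>1$ and $c'$ such that
$$p^{\varkappa V_+-V_-}=\sunn\varkappa^np_n'\le c'p.$$
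So for each $N$ the self-adjoint Feynman--Kac semigroup of $\varkappa(V_+\wedge N)-V_-$ is bounded on $L^2(\R^d)$ uniformly in time, and its quadratic form is nonnegative. Since $S(V_-)<\infty$, the function $V_-$ is locally integrable. The form is therefore
$$\int\big(|\nabla\phi|^2+V_-\phi^2-\varkappa(V_+\wedge N)\phi^2\big)\,dz$$
on $H^1\cap L^2(V_-\,dz)$, see \cite[Section~6]{S}. Letting $N\to\infty$, we obtain \eqref{F} with $\eta=1/\varkappa$.
\end{proof}

Three questions are left open. We have not determined the order of the best constant for $\alpha<2$. The extremal potentials in Theorem~\ref{opt} depend on time, and the best constant for time-independent ones may be smaller. Finally, Corollary~\ref{signed} does not cover signed potentials with $S(V_-)=\infty$.

\begin{thebibliography}{99}
\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor. Some theorems on stable processes. {\it Trans. Amer. Math. Soc.} 95 (1960), 263--273.
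\bibitem{BDS} K.~Bogdan, J.~Dziuba\'nski and K.~Szczypkowski. Sharp Gaussian estimates for heat kernels of Schr\"odinger operators. {\it Integral Equations Operator Theory} 91 (2019); arXiv:1706.06172.
\bibitem{BGJP} K.~Bogdan, T.~Grzywny, T.~Jakubowski and D.~Pilarczyk. Fractional Laplacian with Hardy potential. {\it Comm. Partial Differential Equations} 44 (2019), 20--50.
\bibitem{BHJ08} K.~Bogdan, W.~Hansen and T.~Jakubowski. Time-dependent Schr\"odinger perturbations of transition densities. {\it Studia Math.} 189 (2008), 235--254.
\bibitem{BHJ} K.~Bogdan, W.~Hansen and T.~Jakubowski. Localization and Schr\"odinger perturbations of kernels. {\it Potential Anal.} 39 (2013), 13--28; arXiv:1201.4530.
\bibitem{BJS} K.~Bogdan, T.~Jakubowski and S.~Sydor. Estimates of perturbation series for kernels. {\it J. Evol. Equ.} 12 (2012), 973--984.
\bibitem{BS} K.~Bogdan and K.~Szczypkowski. Gaussian estimates for Schr\"odinger perturbations. {\it Studia Math.} 221 (2014), 151--173.
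\bibitem{FNV} M.~Frazier, F.~Nazarov and I.~E. Verbitsky. Global estimates for kernels of Neumann series and Green's functions. {\it J. Lond. Math. Soc.} 90 (2014), 903--918.
\bibitem{GP} D.~Ganguly and Y.~Pinchover. On the equivalence of heat kernels of second-order parabolic operators. arXiv:1606.08601.
\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans. {\it Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{J} T.~Jakubowski. On combinatorics of Schr\"odinger perturbations. {\it Potential Anal.} 31 (2009), 45--55.
\bibitem{JS} T.~Jakubowski and K.~Szczypkowski. Sharp and plain estimates for Schr\"odinger perturbation of Gaussian kernel. arXiv:2012.06817.
\bibitem{KKK} D.~Kim, P.~Kim and K.~Kuwae. Stability of estimates for fundamental solutions under Feynman--Kac perturbations for symmetric Markov processes. arXiv:2204.01419.
\bibitem{KL} C.~Kipnis and C.~Landim. {\it Scaling Limits of Interacting Particle Systems}. Springer, 1999.
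\bibitem{KS} M.~Klaus and B.~Simon. Coupling constant thresholds in nonrelativistic quantum mechanics I. {\it Ann. Physics} 130 (1980), 251--281.
\bibitem{LS} V.~Liskevich and Y.~Semenov. Two-sided estimates of the heat kernel of the Schr\"odinger operator. {\it Bull. London Math. Soc.} 30 (1998), 596--602.
\bibitem{S} B.~Simon. {\it Functional Integration and Quantum Physics}. Academic Press, 1979.
\end{thebibliography}

\end{document}
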